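\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title{A short proof of the rationality of some tetragonal loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H45, Secondary 14H10, 14E08}
\keywords{tetragonal curve, moduli space, rationality}

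\begin{abstract}
We give a short proof of Ma's rationality theorem for the moduli spaces of
tetragonal curves. The argument covers every genus $g\geq9$ with $g\neq11$ and
$g\not\equiv3$ modulo $12$.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

Let $\mathcal{T}_g\subset\mathcal{M}_g$ be the tetragonal locus in genus $g\geq7$.
Its points are the non-hyperelliptic curves that are fourfold covers of $\proj^1$.
B\"ohning, Bothmer and Casnati \cite{B-B-C} established its rationality for $g=7$,
and Ma \cite{Ma} did so for
\[
g\equiv 1,2,5,6,9,10 \pmod{12}, \qquad g\neq 9,45.
\]
The purpose of this article is to give a simpler proof of Ma's theorem.
The proof yields the following stronger statement.

\begin{theorem}\label{main}
If $g\geq9$, $g\neq11$ and $g\not\equiv3\pmod{12}$, then $\mathcal{T}_g$ is rational.
\end{theorem}

The only earlier proof of Ma's theorem that we know is the original one.
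It treats the six congruence classes separately and subdivides two of them.
It relies on the rationality theorems of Katsylo and Bogomolov--Katsylo for binary
forms, on Koitabashi's theorem on automorphisms of rational surfaces, and on the
rationality of unirational surfaces. None of these is needed here.
Our only rationality criteria are the no-name lemma and Miyata's theorem on
triangular groups.

We write $\mathcal{T}_g$ birationally as a linear quotient $W/G$, where $W$ is a space
of pairs of relative conics on a $\proj^2$-bundle over $\proj^1$.
The group $G$ includes the changes of the two equations, so the linearization
problems behind the congruence condition of \cite{Ma} largely disappear.
There are three cases, and the same plan works in each.
We split off from $W/G$ an affine space of dimension at least $9$, and a single lemma
shows that nine extra variables make the other factor rational.
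For $3\nmid g$ the affine space is a subrepresentation of $W$.
For $6\mid g$ it comes from the second equation.
For $g\equiv9\pmod{12}$ the representation is irreducible. Here we view an element of
$W$ as six vectors in a symplectic space: once their Gram matrix is prescribed, each
vector satisfies linear equations determined by the preceding ones.

Several ingredients are borrowed. The quotient representation in \S\ref{sec:twisted}
is adapted from \cite[\S6.2, \S7.2]{Ma}, which builds on \cite{B-B-C}, and the
projective bundle in \S\ref{ssec:g0} is that of \cite[\S5.1]{Ma}.
Adding flags in order to apply Miyata's theorem is a device used in
\cite[\S6.1, \S7.1]{Ma}. The use of orthogonal frames, and their description as towers
of bundles, go back to Bogomolov; see the introduction of \cite{B-B-B}.
The exchange of bundles in \S\ref{ssec:g0} is a form of the Severi--Brauer method used
in \cite{B-B-B}.

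The ground field is $\C$. The model $W/G$ is set up in \S\ref{sec:bundles} and
\S\ref{sec:tetra}, and the general tools are gathered in \S\ref{sec:technique}.
The proof of Theorem \ref{main} occupies \S\ref{sec:twisted} (for $3\nmid g$) and
\S\ref{sec:product} (for $3\mid g$).

\medskip

\textbf{Notation.}
We put $V_d=H^0(\sheaf_{\proj^1}(d))$ and $S=\Sym^2\C^3$.
The variety of complete flags in a vector space $M$ is $\Fl(M)$.
Quotients are rational quotients, and $\sim$ means birational equivalence.
An action is \emph{almost free} if a general point has trivial stabilizer.


\section{Balanced bundles}\label{sec:bundles}

A vector bundle on $\proj^1$ is \emph{balanced} if the degrees of its line summands
differ by at most $1$. This is an open condition in families.
A balanced bundle is determined by its rank $r$ and its degree, and its automorphism
group has dimension $r^2$.

From now on let $g\geq9$, $n=g+3$ and $a=\lfloor n/3\rfloor$.
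Let $E$ and $F$ be the balanced bundles of degree $n$ and of ranks $3$ and $2$, and set
\[
W=\Hom(F,\Sym^2E), \qquad N=F^{\vee}(2a).
\]
The bundle $N$ is balanced of degree $4a-n>0$, and $F^{\vee}\otimes\Sym^2E$ is a sum of
twists $N(i)$ with $i\geq0$. Thus $F^{\vee}\otimes\Sym^2E$ is globally generated.
It has rank $12$ and degree $2n$, so $\dim W=2n+12$.

Let $\Gamma$ be the group of triples $(\sigma,\alpha,\beta)$, where $\sigma\in\PGL_2$
and $\alpha,\beta$ are automorphisms of $E,F$ covering $\sigma$.
It is an extension of $\PGL_2$ by $\Aut E\times\Aut F$, and it acts linearly on $W$.
The central subgroup
\[
\Gamma_0=\{(1,t,t^2)\mid t\in\C^{\times}\}
\]
acts trivially. Fix an isomorphism $\delta\colon\det E\to\det F$, and let
$G\subset\Gamma$ be its stabilizer. Since $(1,t,t^2)$ multiplies $\delta$ by $t$, we have
\[
\Gamma=G\times\Gamma_0, \qquad \dim G=3+9+4-1=15.
\]


\section{Tetragonal loci}\label{sec:tetra}

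We quote two standard facts.
\begin{itemize}
\item For $g\geq7$, the space of smooth connected genus $g$ covers of $\proj^1$ of
degree $4$, taken modulo $\PGL_2$, is irreducible of dimension $2g+3$ and maps
birationally to $\mathcal{T}_g$ (see \cite{A-C}).

\item Isomorphism classes of Gorenstein covers $\pi\colon C\to\proj^1$ of degree $4$
correspond bijectively to isomorphism classes of data $(E',F',\delta',w)$.
Here $E',F'$ are bundles of ranks $3,2$, $\delta'$ is an isomorphism between their
determinants, and $w\in\Hom(F',\Sym^2E')$ gives over each point of $\proj^1$ two conics
with finite intersection. The cover is the zero scheme of $w$ in
$\operatorname{Proj}\Sym E'$, and $\pi_*\sheaf_C/\sheaf_{\proj^1}\simeq (E')^{\vee}$.
This is the theorem of Casnati and Ekedahl \cite[Theorem 4.4]{C-E}, which extends work
of Schreyer \cite{Sc}; we use the formulation in \cite[\S3.2]{C-L}.
\end{itemize}

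\begin{proposition}\label{model}
We have $\mathcal{T}_g\sim W/G$.
\end{proposition}

\begin{proof}
Pairs of conics with infinite intersection have codimension greater than $1$ in
$S^{\oplus2}$. By global generation and Bertini's theorem, a general $w\in W$ therefore
defines a smooth cover $C\to\proj^1$ of degree $4$.
It is connected because $H^0(E^{\vee})=0$, and its genus is $g$ because
$\chi(\sheaf_C)=4-n$. By the second fact, two such covers agree modulo $\PGL_2$ exactly
when they come from the same $G$-orbit.
Since $\dim W-\dim G=2g+3$, the first fact completes the proof.
\end{proof}


\section{Techniques for rationality}\label{sec:technique}

\subsection{Adding flags}\label{ssec:flags}

Let $H$ be a linear algebraic group. We use the following two results.

\smallskip
\noindent\emph{The no-name lemma} (\cite{B-K}, \cite[\S4]{C-G-R}).
If $H$ acts almost freely on an irreducible variety $Y$, then an $H$-linearized vector
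bundle on $Y$ descends to a dense open subset of $Y/H$.
It therefore has a basis of invariant sections over a dense invariant open subset of $Y$.
An invariant affine subbundle $X$ of rank $r$ descends with it, so that
$X/H\sim (Y/H)\times\C^r$.

\smallskip
\noindent\emph{Miyata's theorem} (\cite{Mi}).
If a group of linear transformations of a vector space preserves a complete flag, then
the quotient of that vector space is rational.

\smallskip
Call a group \emph{triangular} if it has a homomorphism to a torus with unipotent kernel.
Connected solvable groups are triangular, and so are closed subgroups of triangular groups.
Every nonzero representation of a triangular group has an eigenvector among the vectors
fixed by the unipotent kernel. By induction it has an invariant complete flag.

\begin{lemma}\label{flags}
Let $Z$ be a product of projective spaces and flag varieties of representations of $H$.
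Suppose that $H$ has a dense orbit in $Z$ with triangular stabilizer $B$.
Then $(R/H)\times\C^d$ is rational for every almost free representation $R$ of $H$ and
every $d\geq\dim Z$.
\end{lemma}

\begin{proof}
Apply the no-name lemma over $R$ to the representations that define $Z$.
This gives $(R\times Z)/H\sim(R/H)\times Z$, and $Z$ is rational.
Since $H/B$ is dense in $Z$, we also have $(R\times Z)/H\sim R/B$, which is rational by
Miyata's theorem.
\end{proof}

When such a $Z$ of dimension at most $d$ exists, we say that $H$ has
\emph{level at most $d$}. These bounds add under products of groups.

\begin{example}\label{levels}
Taking $Z=\Fl(\C^k)$ shows that $\GL_2$ and $\GL_3$ have levels at most $1$ and $3$.
For $\PGL_2=\mathrm{SO}(V_2)$ take $Z=\Fl(V_2)$.
A general flag amounts to an ordered decomposition of $V_2$ into three orthogonal lines.
These decompositions form one orbit, and the stabilizer is the Klein four-group, which
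is triangular. So $\PGL_2$ has level at most $3$.
\end{example}

\subsection{Almost free actions}\label{ssec:free}

Recall that a general set of $d\geq r+5$ points in $\proj^r$ has trivial stabilizer in
$\PGL_{r+1}$. Indeed, a $3$-cycle leaves at least $r+2$ of the points in place, so it
acts nontrivially on $(\proj^r)^d/\PGL_{r+1}$. Every nontrivial normal subgroup of
$\mathfrak{S}_d$ contains the $3$-cycles. Hence $\mathfrak{S}_d$ acts on this quotient
faithfully, and therefore almost freely.

\begin{lemma}\label{free}
The following actions are almost free.
\begin{enumerate}
\item $\PGL_2$ on the Grassmannian of pencils in $V_j$, for $j\geq4$.
\item $\PGL_2\times\PGL_k$ on $\proj(V_j\otimes\Sym^2\C^k)$, for $j\geq2$ and $jk\geq6$.
\item $\PGL_3$ on $\proj(\Lambda^2S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Wronskian is a morphism from the Grassmannian to $\proj V_{2j-2}$ that is linear
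in the Pl\"ucker coordinates. It is therefore finite, and it is surjective because the
dimensions agree. So a general pencil determines a general set of $2j-2\geq6$ points
of $\proj^1$.

(2) Let $(\sigma,\alpha)$ fix $[q]$, where $q$ is a general symmetric matrix with entries
in $V_j$. The binary form $\det q$ of degree $jk$ is general, as diagonal matrices
already show. Hence $\sigma=1$. Then $\alpha$ multiplies the coefficient matrices
$q_0,\dots,q_j\in\Sym^2\C^k$ of $q$ by a common scalar, so it commutes with $q_1q_0^{-1}$
and $q_2q_0^{-1}$. Only scalars do so. This is an open condition, and it holds when
$q_0=I$, $q_1$ is diagonal with distinct entries, and $q_2$ has no zero entry.

(3) We use the classical link with seven points in the plane (cf.\ \cite{G-K}).
The map $q\wedge q'\mapsto q\,dq'-q'\,dq$ identifies the irreducible representation
$\Lambda^2S$ with $H^0(\Omega_{\proj^2}(4))$, both having dimension $15$.
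The bundle $\Omega(4)$ is globally generated with $c_1=5$ and $c_2=7$, so a general
section vanishes on a reduced set $D$ of seven points. Its Koszul complex gives
\[
0\to\Omega(-1)\to\Omega^{\vee}\otimes\Omega\to\mathcal{I}_D\otimes\Omega(4)\to0.
\]
Since $\End\Omega=\C$ and $H^1(\Omega(-1))=0$, the set $D$ determines the section up to
a scalar. As $\dim\proj(\Lambda^2S)=14$, it follows that $D$ is a general set of seven
points, and so has trivial stabilizer.
\end{proof}


\section{The case of a nontrivial $\proj^2$-bundle}\label{sec:twisted}

In this section $3\nmid g$ and $g\neq11$. Thus either $n=3a+1$ with $a\geq4$, or
$n=3a+2$ with $a\geq5$. The summands $\sheaf(a+1)$ of $E$ form a $\Gamma$-invariant
subbundle $E^+$, of rank $1$ or $2$ respectively. It gives the subrepresentation
\[
W^+=\Hom(F,\Sym^2E^+)\subset W.
\]
Since $h^0(N(2))=\deg N+6$, its dimension is $a+5$ or $3(a+4)$ respectively.
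In both cases $\dim W^+\geq9$.

\begin{lemma}\label{free quotient}
The group $G$ acts almost freely on $W/W^+$.
\end{lemma}

\begin{proof}
Let $\gamma=(\sigma,\alpha,\beta)\in\Gamma$ fix a general $w\in W/W^+$.
We must show that $\gamma\in\Gamma_0$. Denote by $x,y$ the two summands of $E$ of equal
degree, and by $z$ the third.

Suppose that $n=3a+1$, so that $E^+=\langle z\rangle$. Then
\[
w=c_0x^2+c_1xy+c_2y^2+l_1xz+l_2yz, \qquad c_i\in H^0(N),\quad l_i\in H^0(N(1)).
\]
The first three terms embed $F$ as a subbundle of $\Sym^2(E/E^+)=\sheaf(2a)^{\oplus3}$,
with quotient $\sheaf(3a-1)$. The quotient map is a point of
$\proj(V_{a-1}\otimes\Sym^2\C^2)$ fixed by $\gamma$. This point is general, because being
surjective with balanced kernel is an open condition.
By Lemma \ref{free}\,(2), $\sigma=1$ and $\alpha$ is a scalar on $E/E^+$.
Modulo $\Gamma_0$ this scalar is $1$, and then $\beta=1$.
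Now $\alpha$ sends $(x,y,z)$ to $(x+h_1z,\,y+h_2z,\,\mu z)$ with $h_i\in V_1$, and the
coefficient of $xz$ gives
\[
(1-\mu)l_1=2h_1c_0+h_2c_1.
\]
As $h^0(N(1))=a+3>4$, the general section $l_1$ is not in $V_1c_0+V_1c_1$.
Hence $\mu=1$, and $h_1=h_2=0$ because $c_0\wedge c_1\neq0$.

Suppose that $n=3a+2$, so that $E^+=\langle x,y\rangle$. Then
\[
w=cz^2+l_1xz+l_2yz, \qquad c\in H^0(N),\quad l_i\in H^0(N(1)).
\]
The section $c$ vanishes nowhere, so we have an exact sequence
\[
0\to\sheaf\xrightarrow{\;c\;}N\xrightarrow{\;c\,\wedge\;}\sheaf(a-2)\to0.
\]
Since $H^1(\sheaf(1))=0$, the forms $c\wedge l_1$ and $c\wedge l_2$ span a general pencil
in $V_{a-1}$. This pencil is unchanged when $\Aut E\times\Aut F$ acts on $w$, so $\sigma$
preserves it. By Lemma \ref{free}\,(1), $\sigma=1$.
Modulo $\Gamma_0$ we have $\alpha z=z+h_1x+h_2y$ with $h_i\in V_1$.
Then the automorphism of $N$ induced by $\beta$ fixes $c$, so it differs from the identity
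by a map $\sheaf(a-2)\to N$. Both summands of $N$ have degree less than $a-2$, and hence
$\beta=1$. If $(\alpha_{ij})$ is the matrix of $\alpha$ on $E^+$, we are left with
\[
l_i=\alpha_{i1}l_1+\alpha_{i2}l_2+2h_ic \qquad (i=1,2).
\]
Wedging with $c$ shows that $(\alpha_{ij})=I$, and then $h_1=h_2=0$.
\end{proof}

\begin{lemma}\label{level G}
The group $G$ has level at most $9$.
\end{lemma}

\begin{proof}
It is enough to find a suitable $Z$ for $\Gamma$ on which $\Gamma_0$ acts trivially.
Of the two $\Gamma$-linearized bundles $E^+$ and $E/E^+$, one is a line bundle $L$, and
the other has the form $A=\sheaf(k)^{\oplus2}$.

Let $n$ be odd. Then $\sheaf(1)\simeq\det E\otimes K_{\proj^1}^{(n-1)/2}$ is
$\Gamma$-linearized, so $V_1$ and $H^0(A(-k))$ are representations of $\Gamma$.
The action on $Z=\proj V_1\times\proj H^0(A(-k))\simeq\proj^1\times\proj^1$ is transitive.
Since $\Aut F$ is connected and solvable, so is the stabilizer.

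Let $n$ be even. Then $\deg L$ is even and $F=\sheaf(n/2)^{\oplus2}$.
The bundle $\sheaf(j)$ is $\PGL_2$-linearized for even $j$, and $\sheaf(j)\otimes V_1$ is
so for odd $j$. We may therefore fix $\PGL_2$-linearizations of $L$, $A$ and $F$.
Let $(\sigma,\alpha,\beta)$ act on $\End A$ by $f\mapsto\alpha f\sigma^{-1}$ and on
$\End F$ by $f\mapsto\beta f\sigma^{-1}$, and put
\[
Z=\Fl(V_2)\times\proj(\End A)\times\proj(\End F), \qquad \dim Z=9.
\]
For a general flag $\xi$, the orbit of $(\xi,[\mathrm{id}],[\mathrm{id}])$ is dense.
An element of the stabilizer has $\sigma$ in the Klein four-group of Example \ref{levels},
and it acts on each of $L,A,F$ as a scalar multiple of $\sigma$.
Recording $\sigma$ and the three scalars gives a homomorphism to
$\{\pm1\}^2\times(\C^{\times})^3$. Its kernel is the unipotent group $\Hom(E/E^+,E^+)$,
so the stabilizer is triangular.
\end{proof}

\begin{proposition}\label{rational twisted}
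If $g\geq10$, $g\neq11$ and $3\nmid g$, then $W/G$ is rational.
\end{proposition}

\begin{proof}
Put $R=W/W^+$. The projection $W\to R$ is an equivariant affine bundle, so
Lemma \ref{free quotient} and the no-name lemma give
$W/G\sim(R/G)\times\C^{\dim W^+}$.
As $\dim W^+\geq9$, this is rational by Lemmas \ref{flags} and \ref{level G}.
\end{proof}


\section{The case of the trivial $\proj^2$-bundle}\label{sec:product}

In this section $3\mid g$. Then $E=\sheaf(a)\otimes\C^3$, $\deg N=a$ and
$W=H^0(N)\otimes S$. The image of $G$ in $\GL(W)$ is generated by the images of
$\SL_2$, $\SL_3$ and $\Aut N$. It contains the scalars, so we may also use $\GL_3$ in
place of $\SL_3$.

\subsection{The case $g\equiv0\;(6)$}\label{ssec:g0}

Write $g=6b$ with $b\geq2$. Then $N=\sheaf(b)\oplus\sheaf(b+1)$, and $\Aut N$ acts on
$W=(V_b\otimes S)\oplus(V_{b+1}\otimes S)$ by
\[
(q,q')\mapsto(\lambda q,\ \mu q'+hq), \qquad \lambda,\mu\in\C^{\times},\quad h\in V_1.
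\]

\begin{proposition}\label{rational g0}
If $g=6b\geq12$, then $W/G$ is rational.
\end{proposition}

\begin{proof}
Put $H=\PGL_2\times\PGL_3$ and $Y=\proj(V_b\otimes S)$.
Let $\mathcal{Q}$ be the $\SL_2\times\SL_3$-linearized bundle on $Y$ with fibers
\[
\mathcal{Q}_{[q]}=\Hom\bigl(\C q,\ (V_{b+1}\otimes S)/V_1q\bigr).
\]
Its rank is $2k$ with $k=3b+5$. Dividing first by $\Aut N$ gives
$W/G\sim\proj\mathcal{Q}/H$.

The center of $\SL_3$ acts trivially on $\mathcal{Q}$, and $-1\in\SL_2$ acts by $-1$.
So the bundle of homomorphisms from $V_1^{\oplus k}$ to $\mathcal{Q}$ is $H$-linearized.
By Lemma \ref{free}\,(2) and the no-name lemma, it has a basis of invariant sections over
a dense open set. Some linear combination of them is an isomorphism at one point, hence
at a general point. Thus $\proj\mathcal{Q}\sim Y\times\proj(V_1^{\oplus k})$
equivariantly.

Write an element of $V_1^{\oplus k}$ as a $2\times k$ matrix $(P\,|\,P')$ with $P$ square.
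The map $[P\,|\,P']\mapsto([P],P^{-1}P')$ identifies $\proj(V_1^{\oplus k})$ birationally
with $\PGL_2\times\C^{2k-4}$, where $\PGL_2$ acts by translation on the first factor only.
Therefore
\[
W/G\sim(Y/\PGL_3)\times\C^{6b+6}\sim(R/\GL_3)\times\C^{6b+6},
\qquad R=V_b\otimes S\otimes{\det}^{-1}.
\]
Here a scalar $t\in\GL_3$ acts on $R$ by $t^{-1}$, so $R$ is almost free by
Lemma \ref{free}\,(2). Since $\GL_3$ has level at most $3$, Lemma \ref{flags} applies.
\end{proof}

\subsection{The case $g\equiv9\;(12)$}\label{ssec:g9}

Write $g=6b-3$ with $b\geq2$ even. Then $N=\sheaf(b)^{\oplus2}$, and $W/G\sim W/H$ with
\[
W=M\otimes S, \qquad M=\C^2\otimes V_b, \qquad H=(\GL_2\times\PGL_2)\times\GL_3.
\]
As $b$ is even, $V_b$ has an invariant nondegenerate symmetric form.
Its product with the determinant on $\C^2$ is a symplectic form $\omega$ on $M$, which
$\GL_2\times\PGL_2$ preserves up to scalars.

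\begin{lemma}\label{free M}
The group $\GL_2\times\PGL_2$ acts almost freely on $M^{\oplus2}$.
\end{lemma}

\begin{proof}
Let $(\tau,\sigma)$ fix a general pair $m_1,m_2$, regarded as maps $(\C^2)^{\vee}\to V_b$.
If $b\geq4$, then $\sigma$ preserves the image of $m_1$, so $\sigma=1$ by
Lemma \ref{free}\,(1). If $b=2$, the map $(e_1,e_2)\mapsto m_1e_1+m_2e_2$ is onto $V_2$,
and its kernel is spanned by a pair $(e_1,e_2)$ of independent vectors.
Since $\tau$ preserves this kernel, it is a scalar. Then $\sigma$ is a scalar on $V_2$,
and again $\sigma=1$. In both cases $\tau=1$ because $m_1$ is injective.
\end{proof}

\begin{proposition}\label{rational g9}
If $g\equiv9\pmod{12}$, then $W/G$ is rational.
\end{proposition}

\begin{proof}
Define the Gram map $\phi\colon W\to\Lambda^2S$ by
\[
\phi\Bigl(\sum_{i=1}^6m_i\otimes s_i\Bigr)=\sum_{i<j}\omega(m_i,m_j)\,s_i\wedge s_j.
\]
It does not depend on the basis $s_1,\dots,s_6$ of $S$.
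Since $\dim M=2b+2\geq6$, its image contains every nondegenerate bivector.
Let $U=\Lambda^2S\otimes\det^{-1}$, with $H$ acting through $\GL_3$.
A scalar $t\in\GL_3$ acts on $U$ by $t$, so $\GL_3$ acts almost freely on $U$ by
Lemma \ref{free}\,(3). Consider the irreducible $H$-variety
\[
X=\{(u,w)\in U\times W\mid u\neq0,\ \phi(w)\in\C^{\times}u\},
\]
which dominates both $U$ and $W$. The elements $(t^{-2},1,t)\in H$ act trivially on $W$
and transitively on the fibers of $X\to W$. Hence $X/H\sim W/H$.

By the no-name lemma, there is a basis $s_1(u),\dots,s_6(u)$ of $S$ that depends
$\GL_3$-equivariantly on $u$ in a dense invariant open set $U^{\circ}\subset U$.
Write $u=\sum_{i<j}u_{ij}\,s_i(u)\wedge s_j(u)$.
After renumbering the basis and shrinking $U^{\circ}$, we may assume that $u_{12}$
vanishes nowhere. The ratios $c_{ij}=u_{ij}/u_{12}$ are invariant functions.
In the coordinates $w=\sum m_i\otimes s_i(u)$, the group $\GL_3$ acts only on $u$, the
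group $\GL_2\times\PGL_2$ acts only on the $m_i$, and $X$ is defined over $U^{\circ}$ by
$\omega(m_1,m_2)\neq0$ and
\begin{equation}\label{gram}
\omega(m_i,m_j)=c_{ij}(u)\,\omega(m_1,m_2) \qquad (i<j).
\end{equation}

For $2\leq r\leq6$, let $X_r\subset U^{\circ}\times M^{\oplus r}$ be the locus where
$m_1,\dots,m_r$ are linearly independent, $\omega(m_1,m_2)\neq0$, and \eqref{gram} holds
for $j\leq r$. Then $X_6$ is dense and open in $X$.
Also $X_2$ is dense and open in $R=U\oplus M^{\oplus2}$, on which $H$ acts almost freely
by Lemma \ref{free M}. Over a point of $X_{r-1}$, the equations \eqref{gram} impose $r-1$
independent affine linear conditions on $m_r$. So $X_r$ is a nonempty open subset of an
invariant affine subbundle of $X_{r-1}\times M$ of rank $2b+3-r$.
The no-name lemma, applied for $r=3,4,5,6$, gives
\[
W/G\sim X_6/H\sim(R/H)\times\C^{8b-6}.
\]
By Example \ref{levels}, $H$ has level at most $1+3+3=7$.
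Since $8b-6\geq10$, Lemma \ref{flags} applies.
\end{proof}

Theorem \ref{main} now follows from Propositions \ref{model}, \ref{rational twisted},
\ref{rational g0} and \ref{rational g9}.

\begin{remark}
For $g\equiv3\pmod{12}$ the integer $b$ is odd and $\omega$ is symmetric.
The diagonal entries of the Gram matrix then impose quadratic conditions, which is why
this class is excluded from Theorem \ref{main}.
\end{remark}


\end{document}
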